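\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title[A Penrose inequality for Kaluza--Klein black holes]
{The asymptotically sharp Penrose inequality for Kaluza--Klein black holes}
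\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Riemannian Penrose inequality for manifolds asymptotic to $\R^n\times T$, where $T$ is a flat torus and the total dimension is less than $8$. If the horizon is large compared with the torus, the mass is at least $1-o(1)$ times that of the uniform black brane with the same horizon area. The constant is optimal, and the inequality fails for small horizons. No symmetry, curvature bound, spin structure, or connectedness of the horizon is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whatever lies behind a horizon should contribute positively to the mass seen from outside. For asymptotically flat initial data with apparent horizon boundary, D.~Lee, M.~Lesourd, and R.~Unger \cite{LLU} established this principle in dimensions less than $8$ with no spin hypothesis. Its quantitative form is the Penrose inequality
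\begin{equation}\label{penrose}
m\ge \frac12\Big(\frac{A}{\omega}\Big)^{\frac{n-2}{n-1}},
\end{equation}
where $A$ is the least area needed to enclose the horizon and $\omega=|S^{n-1}|$. The time-symmetric case is due to G.~Huisken and T.~Ilmanen \cite{HI} and H.~Bray \cite{Bray} for $n=3$, to Bray and Lee \cite{BrayLee} for $n\le 7$, and to Y.~Bi and J.~Zhu \cite{BiZhu} in all dimensions. A proof for general initial data appears in the recent preprint \cite{OpenAI}.

Much less is known when space has compact extra dimensions. Positive mass theorems for ends modelled on $\R^n\times T$, with $T$ a flat torus, were proved in \cite{Dai,Minerbe,LSZ,CLSZ}. Here the role of the Schwarzschild manifold is played by its product with $T$, the \emph{uniform black brane} (or \emph{black string}, if $T$ is a circle). But the analogue of \eqref{penrose} is false. R.~Gregory and R.~Laflamme \cite{GL} found that thin black strings are unstable, and P.~Figueras, K.~Murata, and H.~Reall \cite{FMR} detected this instability by finding nearby initial data that violate the Penrose inequality. One expects the inequality to return when the horizon is much larger than the torus, since the extra dimensions should then be invisible. We prove that it does, with the optimal constant in the limit.

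\begin{defn}\label{KK}
Let $T$ be a flat $k$-torus, $k\ge1$, and let $n\ge 3$ and $d=n+k$. A \emph{Kaluza--Klein exterior} is a smooth connected orientable Riemannian manifold $(M^d,g)$ with nonempty compact boundary such that:
\begin{enumerate}
\item the complement of a compact set is diffeomorphic to $(\R^n\setminus B)\times T$, where $g$ differs from the flat product metric by $O_2(|x|^{-q})$ for some $q>\frac{n-2}2$, and $R_g\in L^1$;
\item the projection of the end onto $T$ extends to a continuous map $M\to T$.
\end{enumerate}
Its mass is
\[
m=\frac1{2(n-1)\omega|T|}\lim_{\rho\to\infty}\int_{|x|=\rho}\sum_{i\le n,\ j\le d}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{\rho}.
\]
We let $A$ be the infimum of the areas of closed hypersurfaces that separate $\partial M$ from infinity, and define the \emph{area radius} $r$ by $A=\omega|T|r^{n-1}$.
\end{defn}

Mean curvature is computed with respect to the normal pointing toward infinity. If $\partial M$ is an outermost minimal hypersurface, then $A=|\partial M|$. The uniform black brane has $2m=r^{n-2}$.

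\begin{thm}[Kaluza--Klein Penrose inequality]\label{main}
Let $n\ge3$ and $n+k\le 7$. For every $\ve>0$ there is a constant $C=C(n,k,\ve)$ with the following property. If $(M,g)$ is a Kaluza--Klein exterior with $R_g\ge0$, $H_{\partial M}\le0$, and $r\ge C\diam T$, then
\begin{equation}\label{maineq}
m\ge\frac{1-\ve}2\Big(\frac{A}{\omega|T|}\Big)^{\frac{n-2}{n-1}}.
\end{equation}
\end{thm}

Thus the infimum of the mass at given horizon area is asymptotic to the mass of the black brane as $r/\diam T\to\infty$. The theorem applies in particular to maximal initial data with minimal boundary that satisfy the dominant energy condition.

\begin{rk}
Some topological condition such as (2) is needed, because Kaluza--Klein bubbles can have negative mass \cite{BH}. The size condition is needed too. If $G$ is the Green function of $\R^n\times T$, then the conformal factor $(1+tG)^{4/(d-2)}$ gives $m\sim t$ and $A\sim t^{(d-1)/(d-2)}$, so $m/r^{n-2}\to0$ as $t\to0$.
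\end{rk}

\begin{rk}
It is natural to conjecture that \eqref{maineq} holds with $\ve=0$ for some finite $C$. We do not prove this, and our $C(n,k,\ve)$ is not effective. We also do not treat general second fundamental forms.
\end{rk}

The difficulty in Theorem \ref{main} is that the torus is only assumed to be small \emph{at infinity}. Near the horizon the manifold need not be collapsed or fibered, so there is no $n$-dimensional limit to which \eqref{penrose} could be applied. A monotonicity formula that is insensitive to the size of $T$ cannot work either, because the inequality is false for small horizons.

We instead study sequences that minimize $m/r^{n-2}$ as $\diam T/r\to0$. Such sequences cannot be improved by lengthening the torus slightly. In Section \ref{S:deform} we construct deformations which lengthen it, almost preserve the horizon area, and lower the mass unless the metric is almost symmetric. In Section \ref{S:extremal} we deduce that a well chosen sequence has $k$ almost parallel vector fields, and that its mass almost equals the capacity of its boundary. In Section \ref{S:proof} we double these manifolds and rescale only the $n$ remaining directions. The result has almost zero mass, hence is almost flat, and a weak form of Liouville's theorem bounds the area. The proof does not use \eqref{penrose}.

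Several tools come from earlier work. Doubling and the comparison of mass with capacity go back to \cite{BMA,Bray}, and our discrete deformation is modelled on Bray's construction of the conformal flow. The curvature formula in Lemma \ref{stretch} is a variant of the identities of Schoen--Yau \cite{SY81} and Bray--Khuri \cite{BK}. G.~Wang and Y.~Zhang \cite{WZ} used conformally rescaled minimal graphs to obtain Hessian estimates from small mass, extending the stability theorem of \cite{DS} to all dimensions. Proposition \ref{smallmass} is a collapsing version of their estimate, combined with Lohkamp's compactification \cite{Lohkamp}. The operator in Lemma \ref{local} is of the kind used in \cite{WXY} for Gromov's cube inequality.

\section{Preliminaries}

\subsection{Notation and definitions}

Put $\gamma=\frac{n-2}{n-1}$ and fix $q\in(\frac{n-2}2,n-2)$. On the end, directions tangent to $T$ are \emph{vertical} and those tangent to $\R^n$ are \emph{horizontal}. Let $\G$ be the class of Kaluza--Klein exteriors with $R\ge0$ and $H_{\partial M}\le0$ whose metric is flat up to $O_\infty(|x|^{-q})$, with mixed components $O_\infty(|x|^{-q-1})$. Vertical derivatives have mean zero on each fiber, so for such metrics they decay faster than any power of $|x|$.

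It suffices to prove Theorem \ref{main} in $\G$, by the usual density argument. One cuts the metric off to the flat one at a large radius, and restores $R\ge0$ by a conformal factor with Neumann condition on $\partial M$. This factor is harmonic near infinity and tends to $1$ uniformly as the radius grows, and the masses converge.

For a function $f$ on the end, let
\[
F(f)=\frac1{(n-2)\omega|T|}\lim_{\rho\to\infty}\int_{|x|=\rho}\partial_\rho f .
\]
Let $J$ be the volume density of the vertical block of $g$, in linear coordinates for which the torus has unit volume. The \emph{reduced metric} is $J^{2/(n-1)}$ times the horizontal block. Expanding the mass integrand shows that it is asymptotically flat with ADM mass $|T|^\gamma m$. Hence, if a deformation multiplies the reduced metric by $e^{2p/(n-1)}$, where $p-p_\infty=O_\infty(|x|^{-q})$, up to errors quadratic in $|x|^{-q}$, then the new torus and mass satisfy
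\begin{equation}\label{masschange}
|T'|^\gamma m'=e^{\gamma p_\infty}|T|^\gamma\big(m-\gamma F(p)\big).
\end{equation}
An example is $g'=e^{2p/(d-1)}g$.

\emph{Except in Sections \ref{S:local} and \ref{S:deform}, all volumes and volume integrals are divided by $|T|$.} Let $u$ be the harmonic function with $u=0$ on $\partial M$ and $u\to1$ at infinity, and let $c=F(u)$ be the \emph{capacity}. Then
\begin{equation}\label{band}
\int_{\{a<u<b\}}|\nabla u|^2=(b-a)(n-2)\omega c,\qquad 0\le a<b\le 1.
\end{equation}

Since $d\le7$, $H_{\partial M}\le0$, and large coordinate cylinders are mean convex, $A$ is attained by a smooth closed minimal hypersurface. Cutting along it preserves $m$ and $A$ and does not decrease $c$. We call $\partial M$ \emph{minimizing} if it is minimal and has area $A$. In that case the double $X$ of $M$ has a Lipschitz metric whose scalar curvature has no singular part. We denote the reflection of $X$ by $\iota$ and extend $u$ oddly. The original end is the \emph{positive} end. A \emph{test function} on $X$ is a Lipschitz function $\phi$ equal to constants $\phi_\pm$ near infinity in the two ends.

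\subsection{Stretching along a minimal graph}

To a closed $1$-form $\alpha$ we associate
\[
V=\frac{\alpha^\sharp}{\sqrt{1+|\alpha|^2}},\qquad e=\tr(\nabla V\circ\nabla V).
\]
The graph of a local primitive of $\alpha$ has inverse metric $g^{-1}-V\otimes V$ and shape operator $\nabla V$. So $e$ is the squared norm of its second fundamental form, and
\begin{equation}\label{ecoercive}
|\nabla_{Z-\langle Z,V\rangle V}V|\le\sqrt e\,|Z|\quad\text{for all }Z,\qquad |\nabla\alpha|^2\le Ce\quad\text{where }|\alpha|\le2 .
\end{equation}

\begin{lem}\label{graph}
Let $\alpha_0$ be a smooth closed $1$-form on a closed Riemannian manifold. Then $\Div V=0$ for some smooth $\alpha=\alpha_0+df$. The same holds on $(M,g)\in\G$ if $\alpha_0$ is a constant unit vertical form near infinity, with $V$ tangent to $\partial M$ and $f=O_\infty(|x|^{-q})$.
\end{lem}

\begin{proof}
For $t>0$, solve the capillarity problem $\Div V=tf$ with $V$ tangent to the boundary. The maximum principle gives $|f|\le C/t$, and the local gradient estimates of \cite{Korevaar,LW} give a smooth solution. On $M$ we use an exhaustion, and the bounded solution tends to $0$ at infinity. It remains to bound $f$ independently of $t$.

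On $M$, the field associated with $\alpha_0$ has divergence $O(|x|^{-q-2})$. Let $b(|x|)$ vanish at infinity and satisfy $b'/\sqrt{2+b'^2}=-(\rho/|x|)^{q+1}$. For large $\rho$, the functions $\pm b$ are barriers on $\{|x|>\rho\}$ with infinite slope at $|x|=\rho$. Hence $|f|\le b$ there.

For $j\ge b(\rho)$, test the equation with $(f-j)_+$. Since $df(V)\ge|df|-C$, we get $\int_{\{f>j\}}|df|\le C|\{f>j\}|$. The Sobolev inequality gives $\int(f-j)_+\le C|\{f>j\}|^{1+1/d}$, which bounds $f$ from above. The lower bound is the same. In the closed case $f$ has mean zero, and we argue in this way for levels beyond both $0$ and the median. Now let $t\to0$. Scaled Schauder estimates on the cover of the end give the decay of derivatives.
\end{proof}

By Definition \ref{KK}(2), every constant vertical form extends to a closed form on $M$. The next lemma describes the effect of stretching $g$ along $V$. Its proof is in Appendix \ref{appendix}.

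\begin{lem}\label{stretch}
Suppose $\Div V=0$. For smooth functions $\kappa\in[0,\frac12]$ and $p$, define
\[
v=\sqrt{1-\kappa|V|^2},\qquad \bar g^{-1}=g^{-1}-\kappa V\otimes V,\qquad g'=(ve^{p})^{\frac2{d-1}}\bar g,
\]
and $\bar S=R_{\bar g}-2v^{-1}\Delta_{\bar g}v$. Then $v\,d\mathrm{vol}_{\bar g}=d\mathrm{vol}_g$, and
\begin{align}
\bar S&\ge R_g+\kappa e+\Div((V\kappa)V)+\langle B,\nabla\kappa\rangle-2|\nabla\kappa|^2,\label{Sbar}\\
(ve^p)^{\frac2{d-1}}R_{g'}&\ge \bar S-2\Div(\bar g^{-1}dp)-|\nabla p|^2.\label{Rprime}
\end{align}
Here $B$ is a smooth function of $(\kappa,V,\nabla V)$ with $|B|\le C|\nabla V|$. A hypersurface with $g$-unit normal $N$ has area element
\begin{equation}\label{areaelt}
dA_{g'}=e^p\sqrt{1-\kappa\langle V,N\rangle^2}\,dA_g .
\end{equation}
\end{lem}

If $V$ comes from Lemma \ref{graph}, the powers of $v$ cancel in the reduced metric of $g'$. So \eqref{masschange} applies, whatever $\kappa$ is.

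\section{Almost rigidity theorems}

\subsection{Almost Euclidean half-spaces}\label{S:local}

We will have only $C^0$ control of our deformations. The following lemma recovers one derivative from the sign of the scalar curvature.

\begin{lem}\label{local}
For every $\ve>0$ there is $\delta>0$ such that the following holds. Let $D$ be a smooth domain in $B_{1/\delta}\subset\R^d$ that lies between $\{x^d\ge\delta\}$ and $\{x^d\ge-\delta\}$. Let $g$ be a smooth metric on $D$ with $|g_{ij}-\delta_{ij}|\le\delta$ and $R_g\ge0$. Suppose that $\partial D$ is minimal, and that $\int_{\partial D}|f|\le2\int_D|\nabla f|$ for all $f\in C^1_c(B_{1/\delta})$. Then there is a Lipschitz vector field $Z$ on $D\cap B_2$ with $|Z|\le1$ and
\[
\int_{D\cap B_2}|\nabla Z|^2+R_g|Z|^2+|Z-\partial_d|^2\le\ve .
\]
\end{lem}

\begin{proof}
Consider a sequence with $\delta\to0$, and let $\rho\to\infty$ with $\rho\delta\to0$. On the double of $D$ define $y=(x^1,\dots,x^{d-1},\pm\operatorname{dist}_g(\cdot,\partial D))$, with opposite signs on the two halves. Then $|\nabla y^a|\le1+C\delta$, and $y$ is proper of degree one over the cube $[-\rho-2,\rho+2]^d$. Truncate the double outside the preimage of $[-\rho-1,\rho+1]^d$ and attach a cylindrical end. Enlarging the metric near the junction, we can keep the gradient bounds, with $y$ constant along the cylinder. The result is a complete spin manifold.

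Let $\mathsf c_a=dx^a\wedge-\,i_{\partial_a}$ and $\bar{\mathsf c}_a=dx^a\wedge+\,i_{\partial_a}$ be the two anticommuting Clifford actions on $\Lambda^*\R^d$. Form the associated bundle using the action of $\mathrm{Spin}(d)$ through $\mathsf c$ alone. It is a sum of spinor bundles, on which the $\bar{\mathsf c}_a$ are parallel. Choose an odd nondecreasing function $P$ with $P(t)=t$ for $|t|\le\rho$, $P'\le P^2/2$ for $|t|\ge\rho$, and $|P|$ constant for $|t|\ge\rho+1$. This constant can be taken so large that $P^2$ dominates the scalar curvature of the modified region.

The operator $\mathcal B=\mathcal D+\sum P(y^a)\bar{\mathsf c}_a$, with $\mathcal D$ the Dirac operator, satisfies
\[
\mathcal B^2=\nabla^*\nabla+\tfrac14R+\sum P(y^a)^2+\sum P'(y^a)\,\mathsf c(\nabla y^a)\bar{\mathsf c}_a .
\]
This holds weakly across $\partial D$, with no singular term since $H=0$. The graded index of $\mathcal B$ is $\deg y=1$. Indeed, after smoothing the coefficients it localizes at the zeros of $y$ \cite{Bunke}, where the model is the harmonic oscillator. So there is a section $\Psi$ with $\mathcal B\Psi=0$ and $\|\Psi\|_{L^2}=1$. With $\phi=|\Psi|$ we obtain
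\begin{equation}\label{oscillator}
\int|\nabla\phi|^2+\sum_a\min\{(y^a)^2,\rho^2/8\}\,\phi^2\le d+C\delta .
\end{equation}
On $\{\max|y^a|\le\rho\}$, we have discarded the nonnegative integrands
\begin{equation}\label{defects}
|\nabla\Psi|^2-|\nabla\phi|^2,\qquad \tfrac14R\phi^2,\qquad |\nabla y^d|\phi^2+\langle \mathsf c(\nabla y^d)\bar{\mathsf c}_d\Psi,\Psi\rangle .
\end{equation}

By the trace inequality, the extension by zero of $\phi^2$ from either half is bounded in $BV_{\rm loc}$. By \eqref{oscillator} no mass escapes to infinity. Hence $\phi$ subconverges in $L^2$ on each half to a function on $\{x^d>0\}$, and the total mass is $1$. The lowest Neumann eigenvalue of $-\Delta+|x|^2$ on a half-space is $d$, with Gaussian ground state. So both limits are multiples of $e^{-|x|^2/2}$, the gradients converge strongly, and the three integrands in \eqref{defects} tend to zero in $L^1_{\rm loc}$.

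Work on a half where the limit is nonzero. Let $h$ be a cutoff function that vanishes near $0$ and equals $1$ near the values taken by the limit on $B_2$. Define
\[
\langle Z,Y\rangle=\mp h(\phi)\phi^{-2}\langle \mathsf c(Y)\bar{\mathsf c}_d\Psi,\Psi\rangle ,
\]
with the sign opposite to that of $y^d$. Then $|Z|\le1$. Since $\phi^2|\nabla(\Psi/\phi)|^2=|\nabla\Psi|^2-|\nabla\phi|^2$, we have $\nabla Z\to0$ and $\sqrt R\,Z\to0$ in $L^2$. The last term in \eqref{defects} gives $Z-\nabla|y^d|\to0$. Finally, $\nabla|y^d|\to\partial_d$ in $L^2$, because $|y^d|\to x^d$ uniformly with gradient of length at most $1$.
\end{proof}

\subsection{Collapsing manifolds of small mass}\label{S:small}

Let $X$ be the double of a member of $\G$. Let $\tilde g$ be a Lipschitz metric on $X$ with the asymptotics required in $\G$ at both ends, and let $\tilde m$ and $T$ be the mass and torus of its positive end. We do not assume a sign for its distributional scalar curvature $\tilde R$. We say that $\tilde g$ has \emph{defect at most $\mathfrak d$} if
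\begin{equation}\label{defect}
\int_X\ve_0|\nabla\phi|^2+\tilde R\phi^2\ge\big(2(n-1)\omega\tilde m-\mathfrak d\big)\phi_+^2
\end{equation}
for all test functions. Here $\ve_0(n)>0$ is a small constant, and all quantities refer to $\tilde g$.

We first close up $X$. Interpolate to the flat metric on $\{\rho\le|x|\le2\rho\}$ in both ends. The change in scalar curvature is $O(|x|^{-q-2})$, and its integral over the positive end tends to $-2(n-1)\omega\tilde m$. Hardy's inequality for $\phi-\phi_\pm$ shows that the new metric satisfies
\[
\int2\ve_0|\nabla\phi|^2+R\phi^2\ge-(\mathfrak d+o(1))\phi_+^2-C(\tilde g)\phi_-^2\qquad(\rho\to\infty).
\]
Cut the negative end at $|x|=\rho_-\gg\rho$ and glue in the product of a flat ball with the fiber. Close the positive end inside $\mathbb T^n\times T$, where $\mathbb T^n$ is a cubical torus of side $\rho_+\gg\rho_-$. Call the resulting closed manifold $\hat X$.

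For $\phi$ on $\hat X$, let $\phi_\pm$ be its averages on $\{\rho_\pm/8<|x|<\rho_\pm/4\}$. Cutting $\phi$ off to these constants gives a test function on $X$, and increases its energy by a factor at most $C(n)$. The corner contributes $4(n-1)\rho_-^{-1}\int_{|x|=\rho_-}\phi^2$. Together with a fraction of the energy, this absorbs $C(\tilde g)\phi_-^2$ when $\rho_-$ is large. Fixing $\ve_0$ small and mollifying the metric, we obtain
\begin{equation}\label{closed}
\int_{\hat X}|\nabla\phi|^2+R\phi^2\ge-\mathfrak d'\phi_+^2\qquad\text{for all }\phi,
\end{equation}
where $\mathfrak d'>\mathfrak d$ is as close to $\mathfrak d$ as we wish. Collapsing the core in the $\R^n$ factor gives a degree one map $\Phi_0:\hat X\to\mathbb T^n\times T$, equal to the identity outside a region independent of $\rho_+$.

The parameters in this construction are always chosen last. We may therefore treat the change of metric as negligible in $C^0\cap H^1$. A function on $X$ that converges at the rate $O_1(|x|^{-q})$ is extended to $\hat X$ by constants, using a cutoff of negligible energy. We say that a property holds on \emph{most} of $\hat X$ if it fails on an arbitrarily small fraction of the volume when $\rho_+$ is large.

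\begin{prop}\label{smallmass}
If $\tilde g$ has defect at most $\mathfrak d$, then $\mathfrak d\ge0$. Along any sequence with $\mathfrak d\to0$, there are smooth maps $\Phi=(x,\theta):\hat X\to\mathbb T^n\times T$ and Lipschitz functions $\psi:\hat X\to[0,1]$ such that $\psi=1$ on most of $\hat X$, the differential $d\Phi$ is within $o(1)$ of an isometry on $\supp\psi$, and
\begin{equation}\label{hessian}
\int|\nabla\psi|^2+\int_{\supp\psi}|\nabla d\Phi|^2\to0 .
\end{equation}
\end{prop}

\begin{proof}
Let $dx^1,\dots,dx^d$ be a parallel orthonormal coframe of $\mathbb T^n\times T$. Lemma \ref{graph}, applied to $\Phi_0^*dx^a$, gives forms $\alpha^a$. They are the components of $d\Phi$ for a map $\Phi$ homotopic to $\Phi_0$.

Fix $a$ and apply Lemma \ref{stretch} with $\kappa=\frac12$. A closed orientable manifold of dimension at most $7$ with a degree one map to a torus has no metric of positive scalar curvature \cite{SY79}. So the first eigenvalue of $-4\Delta_{\bar g}+R_{\bar g}$ is nonpositive. Write its positive eigenfunction as $\sqrt v\,\phi_a$. Integration by parts and \eqref{Sbar} give
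\[
0\ge\int4|\nabla\phi_a|_{\bar g}^2+\bar S\phi_a^2\ge\int2|\nabla\phi_a|^2+(R+\tfrac12e_a)\phi_a^2 .
\]
By \eqref{closed}, $\int|\nabla\phi_a|^2+\frac12e_a\phi_a^2\le\mathfrak d'(\phi_a)_+^2$. Thus $\mathfrak d\ge0$. Normalize $(\phi_a)_+=1$. By the Poincar\'e inequality, $\phi_a$ is close to $1$ on most of $\hat X$.

Also $\alpha^a$ is close to $dx^a$ on most of $\hat X$. To see this, choose a divergence-free field $Y$ with $|Y|\le1$, supported where the metric is flat and $\Phi_0$ is the identity, and equal to $\partial_a/\sqrt2$ outside a region independent of $\rho_+$. For horizontal $a$ one uses a logarithmic cutoff of a potential. The form $\alpha^a$ minimizes $\int\sqrt{1+|\alpha|^2}-\alpha(Y)$ in its class. The integrand is nonnegative, and outside that region it has a strict minimum at $\alpha=dx^a$. Hence for each $\ve>0$, the volume of $\{|\alpha^a-dx^a|>\ve\}$ is bounded independently of $\rho_+$.

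Let $G^{ab}=\langle\alpha^a,\alpha^b\rangle$. Take $\psi$ to be a product of cutoff functions of the $\phi_a$ and of $|G-I|$, supported where all $\phi_a\ge\frac12$ and $|G-I|\le\mathfrak d'^{1/4}$. By \eqref{ecoercive}, the left side of \eqref{hessian} is at most $C\mathfrak d'^{1/2}$.
\end{proof}

The next lemma is where we use that the torus is small. Choose any base points in $\mathbb T^n$ and translate them to $0$. For functions $f_i$ on $\hat X_i$ and $f$ on $\R^n$, write $f_i\rightsquigarrow f$ if $\int_{\{|x|<\rho\}}\psi^2|f_i-f\circ x|^2\to0$ for every $\rho$.

\begin{lem}\label{compact}
Suppose that $\diam T\to0$ and that $\Phi,\psi$ satisfy the conclusions of Proposition \ref{smallmass}.
\begin{enumerate}
\item The set $\{\frac12\le\psi\le\frac34\}$ has volume $o(1)$, and $\Phi$ is injective on $\{\psi\ge\frac12\}$ outside a set of volume $o(1)$.
\item If $f_i$ are uniformly bounded and have bounded energy on $\supp\psi$, then a subsequence satisfies $f_i\rightsquigarrow f\in H^1_{\rm loc}(\R^n)$. Under $x$, the measures $\psi^2d\mathrm{vol}$ and $\psi^2\partial_af_i\,d\mathrm{vol}$, $a\le n$, converge to $dx$ and $\partial_af\,dx$.
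\end{enumerate}
\end{lem}

\begin{proof}
A function $h$ on $\mathbb T^n\times T$ with fiber average $\bar h$ and mean $h_0$ satisfies
\begin{equation}\label{sobolev}
\|\bar h-h_0\|_{L^{2n/(n-2)}}\le C\|\nabla h\|_{L^2},\qquad\|h-\bar h\|_{L^2}\le\diam T\,\|\nabla h\|_{L^2}.
\end{equation}
For a function $f$ on $\hat X$, put $f^\#(z)=\big(\sum_{\Phi^{-1}(z)}\psi^2f^2\big)^{1/2}$. The Cauchy--Schwarz inequality and the area formula give $\int|\nabla f^\#|^2\le2\int|\nabla(\psi f)|^2$. So $1^\#$ and $\psi^\#$ have energy $o(1)$, and their means tend to $1$.

Suppose $z$ has $j\ge1$ preimages with $\frac12\le\psi\le\frac34$. Then $(1^\#)^2-(\psi^\#)^2\ge j/8$ at $z$. If instead $z$ has $j\ge2$ preimages with $\psi\ge\frac34$, then $(1^\#)^2\ge9j/16$. In either case $1^\#$ or $\psi^\#$ differs from its mean by at least $\sqrt j/C$. Now \eqref{sobolev} gives (1).

On bounded sets, $1^\#\to1$ and $\psi^\#\to1$ in $L^2$. So, up to an error $o(1)$ in $L^1$, the sum $\sum\psi^2$ consists of a single term equal to $1$. For (2), we may add a constant so that $f_i\ge0$. Rellich's theorem and \eqref{sobolev}, applied to $f_i^\#$, give the limit $f$. The statement about derivatives follows by differentiating $\sum\psi^2f_i$ and using \eqref{hessian}.
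\end{proof}

As usual, (2) allows us to pass to the limit in products of one derivative with bounded convergent factors, and energies are lower semicontinuous.

\begin{cor}\label{crude}
If $(M,g)\in\G$, then $0<c\le2m$.
\end{cor}

\begin{proof}
We may assume that $\partial M$ is minimizing. For $0<\delta<1$, the metric $(1+(1-\delta)u)^{4/(d-2)}g$ on $X$ has nonnegative scalar curvature. Its mass is nonnegative by Proposition \ref{smallmass}. Letting $\delta\to0$ in \eqref{masschange} gives $m\ge\gamma\frac{d-1}{d-2}c\ge c/2$.
\end{proof}

\section{Deformations that preserve the area}\label{S:deform}

\subsection{Two moves}

Let $(M,g)\in\G$ have minimizing boundary, and let $V$ come from Lemma \ref{graph}. Fix $\eta\in(0,\frac18)$ and a small step $\tau>0$. Let $\chi_\eta$ be a smooth cutoff with values in $[0,1]$, equal to $0$ on $[0,\eta]$ and to $1$ on $[2\eta,1]$. Let $\beta$ be a smooth function with $\beta(t)=t$ for $t\ge-1$ and $\max\{t,-2\}\le\beta(t)\le-1$ otherwise.

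For $\sigma\in\{0,1\}$ and an unknown function $s$, we apply Lemma \ref{stretch} with
\[
\kappa=\tau(1-\sigma s),\qquad p=-\tau s,\qquad\text{and put}\quad \A=2g^{-1}-(\sigma+2\kappa)V\otimes V.
\]
We require $s=0$ on $\partial M$, $s\to\sigma$ at infinity, and
\begin{equation}\label{seq}
\Div(\A\,ds)=3\tau|\nabla s|^2+
\begin{cases}-\chi_\eta(u)\,e\,(1-s)&\text{if }\sigma=0,\\ \beta(\langle B,\nabla s\rangle)&\text{if }\sigma=1.\end{cases}
\end{equation}

\begin{lem}\label{move}
For small $\tau$, this problem has a smooth solution with $0\le s\le1$ and $s-\sigma=O_\infty(|x|^{-q})$. The resulting metric $g'$ belongs to $\G$, induces the same area element on $\partial M$ as $g$, and satisfies
\begin{equation}\label{movemass}
|T'|^\gamma m'=e^{-\gamma\tau\sigma}|T|^\gamma\big(m+\gamma\tau F(s)\big).
\end{equation}
\end{lem}

\begin{proof}
The equation is uniformly elliptic with quadratic growth in the gradient. The constants $0$ and $1$ are a subsolution and a supersolution. So it can be solved on an exhaustion with outer boundary value $\sigma$ \cite[Chapter 15]{GT}. We have $e=O(|x|^{-2q-2})$ and $B=O(|x|^{-q-1})$. Hence $\sigma\pm(\rho/|x|)^q$ are strict barriers on $\{|x|\ge\rho\}$ for $\rho$ large and $\tau\le\tau(n,q)$, whatever value of $s\in[0,1]$ is used in the coefficients. This gives a solution on $M$, and scaled elliptic estimates give its decay.

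By \eqref{Sbar}, \eqref{Rprime}, and \eqref{seq},
\[
(ve^p)^{\frac2{d-1}}R_{g'}\ge R_g+\tau\big[(1-\sigma s)e+\Div(\A\,ds)-\sigma\langle B,\nabla s\rangle-3\tau|\nabla s|^2\big]\ge0 .
\]
The discarded terms are $O(|x|^{-2q-2})$, so $R_{g'}\in L^1$. On $\partial M$ we have $s=\langle V,N\rangle=0$. The first variation of \eqref{areaelt} then shows that $H_{g'}$ is a positive multiple of $-\partial_Ns\le0$. Formula \eqref{movemass} is \eqref{masschange}.
\end{proof}

A \emph{move of type $\sigma$} consists of replacing $g$ by $g'$ and then cutting along a hypersurface of least area, so that the boundary is again minimizing.

\subsection{The area estimate}

By \eqref{areaelt}, one move can lower $A$ by an amount of order $\tau$, which is as large as its effect on the mass. We show that this loss is negligible for most moves in a chain.

\begin{prop}\label{area}
For every $\ve>0$ there is $t_0=t_0(\ve,d)>0$ such that the following holds. Let $(M_0,g_0)\in\G$ have minimizing boundary, and fix $\eta$ and $0<t\le t_0$. If $\tau$ is small enough, then every chain $(M_j,g_j)$ of at most $t/\tau$ moves satisfies
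\[
e^{-Ct}g_0\le g_j\le e^{Ct}g_0,\qquad(1-\ve t)A_0\le A_j\le A_0 .
\]
The type and the vertical form may change from one move to the next.
\end{prop}

It is important that $t_0$ does not depend on $(M_0,g_0)$, although $\tau$ does.

\begin{proof}
The metric bounds and $A_j\le A_{j-1}$ are clear. Below, $K$ denotes constants that may depend on $g_0,\eta,t,\ve$, but not on $\tau$ or $j$. Write $\Sigma_j=\partial M_j$. Extend $M_0$ by a collar $E_0$ behind $\Sigma_0$, let $E_j$ be the closed region behind $\Sigma_j$, and put $\Omega_j=E_j\setminus E_{j-1}$. By \eqref{areaelt},
\begin{equation}\label{loss}
A_j\ge A_{j-1}-C\tau\int_{\Sigma_j}\big(s+\langle V,N\rangle^2\big),
\end{equation}
where $s$, $V$, and the metric belong to $M_{j-1}$.

\emph{Step 1: flatness.} Let $\mathcal P_j$ be the perimeter measured with $g_i$ on $\Omega_i$ for $i\le j$, with $g_0$ on $E_0$, and with $g_j$ outside $E_j$. We claim that $E_j$ minimizes $\mathcal P_j$ among bounded sets $E\supset E_0$. By induction, $\mathcal P_j(E\cap E_{j-1})\ge\mathcal P_j(E_{j-1})$. Submodularity gives $\mathcal P_j(E)\ge\mathcal P_j(E\cup E_{j-1})$. This is at least $\mathcal P_j(E_j)$, since a move preserves the area element of the old boundary.

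So at small scales $E_j$ minimizes $g_0$-perimeter up to a factor $e^{Ct}$. The smooth obstacle can be ignored, since it is itself almost minimizing. The standard density estimates and compactness theorem apply \cite{Maggi}. The $E_j$ have bounded perimeter, hence bounded volume, and each component meets $E_0$. So they lie in a fixed compact set, and
\begin{equation}\label{volume}
\sum_j|\Omega_j|\le K .
\end{equation}
Minimizing boundaries in $\R^d$ are hyperplanes. Given $\delta>0$, compactness therefore gives $t_0(\delta,d)$, and then a radius $\rho_0$ and a volume $v_0$ independent of $\tau$ and $j$, with the following property. Suppose $|\Omega_j|\le v_0$, and rescale by $\rho_0^{-1}$ about a point of $\Sigma_j$. Then in $B_{1/\delta}$ the metric is $\delta$-close to Euclidean, and both $M_{j-1}$ and $M_j$ lie between $\{x^d\ge\delta\}$ and $\{x^d\ge-\delta\}$. The area measures of their boundaries are weakly as close as we wish to that of $\{x^d=0\}$.

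\emph{Step 2: the term $s$.} By Step 1, the energy of $u$ is at most $K$, and so is the volume of $\{u<\frac12\}$, by the Sobolev inequality. On $\{u<\eta\}$ we have $\Div(\A\,ds)\ge-2$. Let $h(u)$ be a cutoff equal to $1$ for $u\le\eta/2$ and $0$ for $u\ge\eta$. Testing with $h^2s$ bounds the energy of $hs$. Thus $f=hs+2u/\eta\ge s$ vanishes on $\Sigma_{j-1}$ and has energy at most $K$. Compare $E_j$ with the sets $E_j\setminus\{f>a\}$ and integrate in $a>0$. This gives
\begin{equation}\label{sterm}
\int_{\Sigma_j}s\le C\int_{\Omega_j}|\nabla f|\le K|\Omega_j|^{1/2}.
\end{equation}

\emph{Step 3: the tilt.} Let $\ve_1>0$, and take $\delta\le\ve_1$ much smaller than the constant that Lemma \ref{local} provides for $\ve_1$. Work in one of the rescaled balls from Step 1, with $D=M_{j-1}$. The trace inequality holds because $\Sigma_{j-1}$ is minimizing. Lemma \ref{local} gives a field $Z$ for $g_{j-1}$. It also gives a field $Z'$ for the metric $g'$ of Lemma \ref{stretch} with $\kappa=\delta$ and $p=0$. That metric has minimal boundary and $R_{g'}\ge\delta e$.

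Let $\chi$ be a fixed cutoff supported in $B_2$ and equal to $1$ on $B_1$, and set $w=\chi|Z'|_{g'}$. Then $\int w^2e\le K$. The function $\Div(wZ)$ is within $C\sqrt{\ve_1}$ of $\partial_d\chi$ in $L^1(D)$. For $\Sigma=\Sigma_{j-1}$ and $\Sigma=\Sigma_j$, the divergence theorem on the region outside $\Sigma$ gives
\[
\int_\Sigma w\langle Z,N\rangle\ge\int_{\{x^d=0\}}\chi-C\sqrt{\ve_1}\ge\int_\Sigma\chi-C\sqrt{\ve_1}.
\]
Since $w\le\chi$ and $|Z|\le1$, it follows that
\begin{equation}\label{ZN}
\int_\Sigma(\chi-w)+\chi|Z-N|\le C\ve_1^{1/4}.
\end{equation}

Put $f=\langle V,Z\rangle$ and $Y=f^2Z-\frac23f^3V$. As $\Div V=0$,
\[
\Div Y=f^2\Div Z+2f\,(Z-fV)(f).
\]
Here $V$ is differentiated only in the direction allowed by \eqref{ecoercive}. Therefore
\[
\int_{\Omega_j}|\Div(wY)|\le C\int_{\Omega_j\cap B_2}\big(|\nabla w|+|\nabla Z|+w\sqrt e\big)\le K|\Omega_j|^{1/2}.
\]
On either hypersurface, $\langle Y,N\rangle=\langle V,N\rangle^2-\frac23\langle V,N\rangle^4+O(|Z-N|)$, and $\langle V,N\rangle=0$ on $\Sigma_{j-1}$. The divergence theorem on $\Omega_j$ and \eqref{ZN} give
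\[
\int_{\Sigma_j\cap B_1}\langle V,N\rangle^2\le C\ve_1^{1/4}+K|\Omega_j|^{1/2}.
\]
We scale back and sum over a cover of $\Sigma_j$ with bounded overlap, obtaining
\begin{equation}\label{tilt}
\int_{\Sigma_j}\langle V,N\rangle^2\le C\ve_1^{1/4}A_0+K|\Omega_j|^{1/2}.
\end{equation}
After enlarging $K$, this holds also when $|\Omega_j|>v_0$.

By \eqref{volume}, $\tau\sum|\Omega_j|^{1/2}\le K\sqrt\tau$. So \eqref{loss}, \eqref{sterm}, and \eqref{tilt} give $A_j\ge A_0-C\ve_1^{1/4}tA_0-K\sqrt\tau$. Choose $\ve_1$ in terms of $\ve$ and $d$, and then $\tau$.
\end{proof}

\section{Extremal sequences}\label{S:extremal}

Consider the scale-invariant ratio
\[
\mathcal R=\frac{2m}{r^{n-2}}=\frac{2\omega^\gamma|T|^\gamma m}{A^\gamma}.
\]
Let $\mu(\ve)$ be its infimum over the members of $\G$ with $\diam T\le\ve r$, and let $\mu=\lim_{\ve\to0}\mu(\ve)$. Corollary \ref{crude} and the black brane show that $0\le\mu\le1$. Theorem \ref{main} says that $\mu=1$.

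A \emph{minimizing sequence} is a sequence in $\G$ with minimizing boundaries such that $r\to1$, $\diam T\to0$, and $\mathcal R\to\mu$. We usually omit the index. Along such a sequence $c$ is bounded, by Corollary \ref{crude}. Let $c_*$ be the supremum of all limits of $c$ along minimizing sequences. We call a minimizing sequence \emph{extremal} if $c\to c_*$. Extremal sequences exist by a diagonal argument. We write $\Delta_*=\mathcal R-\mu(2\diam T)$, so that $\Delta_*\to0$.

\subsection{The inequality $c\le m+o(1)$}

\begin{lem}\label{reverse}
Along any extremal sequence, $c\le m+o(1)$.
\end{lem}

\begin{proof}
If $c>m$, a conformal factor $1+\tau u$ lowers $|T|^\gamma m$. It makes the boundary mean convex, so we use the double to find a new boundary further in.

Choose $\tau\to0$ with $\Delta_*/\tau\to0$. The boundary has $H<0$ for $(1-\tau u)^{4/(d-2)}g$. Let $S$ be an enclosing hypersurface of least area for this metric. Let $\Omega$ be the region between $\partial M$ and $S$, and put $E=\int_\Omega|\nabla u|^2/((n-2)\omega)$. Outside $S$, the field $\nabla u$ has normalized flux $c$ and energy $c-E$. By the Cauchy--Schwarz inequality, the $g$-capacity of $S$ is at least $c^2/(c-E)\ge c+E$. The exteriors of $S$, with the conformal metrics, form a minimizing sequence. Extremality therefore gives $E\to0$.

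On $M'=M\cup\iota(\Omega)\subset X$, the metric $g^\tau=(1+\tau u)^{4/(d-2)}g$ has $R\ge0$ and minimal boundary $\iota(S)$. Let $w_0=-u/(1+\tau u)$ on $\iota(\Omega)$ and $w_0=0$ on $M$. Let $w$ minimize the $g^\tau$-energy among functions $w\ge w_0$ that tend to $0$ at infinity. Then $w$ is continuous and superharmonic, including the Neumann condition on $\iota(S)$. It is harmonic in the interior of $M$, and its energy is at most $CE$. Pairing $\nabla w$ with $\nabla(1-u)$ over $M$ gives $|F(w)|\le C\sqrt E$.

Set $g'=(1+\tau w)^{4/(d-2)}g^\tau$. Then $g'\ge g$ on $M'$. If $f$ vanishes on $\partial M'$ and equals $1$ near infinity, extend it by zero to $X$. The function $f-f\circ\iota$ on $M$ vanishes on $\partial M$ and equals $1$ near infinity. By the coarea formula, $A'\ge A$.

The metric $g'$ has $R\ge0$ and $H\le0$ weakly. We can smooth $w$ within superharmonic functions, and smooth the corner as in \cite{Miao}. This gives members of $\G$ whose mass and area are arbitrarily close to those of $g'$. By \eqref{masschange},
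\[
-\Delta_*\le\mathcal R'-\mathcal R\le\frac{4\gamma(d-1)}{d-2}\,\tau\,\big(m-c+o(1)\big).
\]
Divide by $\tau$.
\end{proof}

\subsection{Almost symmetry}

\begin{prop}\label{symmetric}
There is an extremal sequence with $m-c\to0$ that carries the following data:
\begin{itemize}
\item smooth functions $\zeta:M\to[0,1]$, vanishing near $\partial M$ and equal to $1$ near infinity;
\item orthonormal fields $\nu_1,\dots,\nu_k$ near $\supp\zeta$, asymptotic to constant vertical fields and with horizontal components $O_\infty(|x|^{-q-1})$.
\end{itemize}
These satisfy
\begin{equation}\label{small}
\int u^2|\nabla\zeta|^2+(1-\zeta)^2|\nabla u|^2+\int_{\supp\zeta}\sum_l\big(|\nabla\nu_l|^2+|\nu_lu|^2\big)\to0 .
\end{equation}
\end{prop}

\begin{proof}
Start with an extremal sequence and fix $\eta$. At each stage choose an orthonormal basis of vertical forms, giving $\alpha_l,V_l,e_l$ for $1\le l\le k$, and solve \eqref{seq} for each $l$ and $\sigma$. If one of these $2k$ solutions has $F(s)\le\sigma m-\eta^3$, perform that move and repeat. Since $m\ge0$, \eqref{movemass} shows that each such move lowers $|T|^\gamma m$ by at least $\frac12\gamma\tau\eta^3|T|^\gamma$.

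Apply Proposition \ref{area} with $\ve$ a small multiple of $\eta^3$, with $t=\min\{t_0,\eta\}$, and with $\tau\le\eta^2$. A chain of $t/\tau$ such moves would lower $\mathcal R$ by at least $t\eta^3/C$. This is impossible far out in the sequence, as $\Delta_*\to0$. So the process stops, at a manifold where all $2k$ solutions satisfy
\begin{equation}\label{stopped}
F(s)>\sigma m-\eta^3 .
\end{equation}
Let $\eta\to0$ slowly along the sequence. The metric has changed by a factor $1+o(1)$, the boundary has moved outward, and $\mathcal R$ has increased by at most $o(1)$. So the stopped manifolds again form an extremal sequence.

\emph{Type $0$.} Put $y=1-s$ and test \eqref{seq} with $u^2y$:
\[
-2(n-2)\omega F(s)=\int u^2\big(\A(dy,dy)+\chi_\eta ey^2-3\tau y|\nabla y|^2\big)+\int y\,\A(dy,du^2).
\]
Here $\A=2g^{-1}+O(\tau)$, and $\int2y\langle\nabla y,\nabla u^2\rangle=\int(1-y^2)\Delta u^2\ge0$. By \eqref{stopped}, the function $y_l$ belonging to $\alpha_l$ satisfies
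\[
\int u^2\big(|\nabla y_l|^2+\chi_\eta e_ly_l^2\big)\le C\eta^3 .
\]
Let $G$ be the Gram matrix of the $\alpha_l$. Let $\zeta_1$ be a product of cutoffs of the $y_l$ and of $|G-I|$, equal to $1$ near infinity and supported where all $y_l\ge\frac12$ and $|G-I|\le\frac12$. By \eqref{ecoercive},
\begin{equation}\label{zeta1}
\int_{\supp\zeta_1\cap\{u>2\eta\}}|\nabla\zeta_1|^2+\sum_l|\nabla\alpha_l|^2\le C\eta .
\end{equation}

\emph{Type $1$.} Put $\tilde u=(u-2\eta)_+/(1-2\eta)$ and $z=(2\tilde u-s)_+$. Then $z$ vanishes on $\{u\le2\eta\}$ and tends to $1$ at infinity. On $\{z>0\}$,
\[
\A(ds,dz)=\A(d\tilde u,d\tilde u)-\A(d(s-\tilde u),d(s-\tilde u)).
\]
Test \eqref{seq} with $\zeta_1^2z$. Apart from $\zeta_1^2\A(ds,dz)$, the integrands are supported in $\supp\zeta_1\cap\{z>0\}$ and bounded by
\[
C\zeta_1|\nabla s|\big(|\nabla\zeta_1|+|\nabla V_l|+\tau\zeta_1|\nabla s|\big).
\]
Write $\nabla s=\nabla\tilde u+\nabla(s-\tilde u)$, absorb the second part, and use \eqref{zeta1} and \eqref{band}. We get
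\[
2(n-2)\omega F(s)\le\int\A(d\tilde u,d\tilde u)+C\sqrt\eta\le2(n-2)\omega c-\int_{\{u>2\eta\}}(V_lu)^2+C\sqrt\eta .
\]
Together with \eqref{stopped} and Lemma \ref{reverse}, this shows that $m-c\to0$ and $\int_{\{u>2\eta\}}(V_lu)^2\to0$.

Let the $\nu_l$ be the Gram--Schmidt orthonormalization of the $V_l$. Let $\zeta=\zeta_0(u)\zeta_1$, where $\zeta_0$ rises from $0$ to $1$ on $[3\eta,4\eta]$. Testing $\Delta u=0$ with $(u-2\eta)_+(1-\zeta_1)^2$ gives
\[
\int_{\{u>2\eta\}}(1-\zeta_1)^2|\nabla u|^2\le4\int_{\{u>2\eta\}}|\nabla\zeta_1|^2 .
\]
The remaining contributions to \eqref{small} are $O(\eta)$, by \eqref{band} and \eqref{zeta1}.
\end{proof}

\section{Proof of the Penrose inequality}\label{S:proof}

We work with the sequence of Proposition \ref{symmetric}, and extend $\zeta$ and the $\nu_l$ to the double by reflection. Near $\supp\zeta$ write $g=g_h+g_v$, where $g_v=\sum\nu_l^\flat\otimes\nu_l^\flat$.

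\subsection{Flattening the double}

For the black brane, $(1+u)^{4/(n-2)}g_h+g_v$ is flat. In our situation this metric has curvature errors that are small only in $L^1$, which does not suffice for \eqref{defect}. We therefore switch the deformation off on a set of small capacity.

Let $\mathfrak e=O_\infty(|x|^{-2q-2})$ be a positive smooth function on $X$ that bounds the integrand in \eqref{small}, with $\epsilon^2:=\int\mathfrak e\to0$. Solve $-\Delta z=\mathfrak e$, with $z\to0$ in the positive end and no flux through the negative end. Then $z>0$. Multiplying $-\Delta\log(z+\epsilon)$ by $\phi^2$ and integrating by parts gives
\[
\int\Big(\frac{\mathfrak e}{z+\epsilon}+\frac12|\nabla\log(z+\epsilon)|^2\Big)\phi^2\le2\int|\nabla\phi|^2+\epsilon\phi_+^2
\]
for all test functions. Let $\xi$ be a logarithmic cutoff of $z$, equal to $1$ for $z\le\epsilon$ and $0$ for $z\ge\sqrt\epsilon$. Put $\vartheta^2=\mathfrak e\,1_{\supp\xi}+|\nabla\xi|^2$. Then
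\begin{equation}\label{formsmall}
\int\vartheta^2\phi^2\le o(1)\Big(\int|\nabla\phi|^2+\phi_+^2\Big).
\end{equation}
We also use the Hardy inequality
\begin{equation}\label{hardy}
\int(1+u)^j|\nabla u|^2\phi^2\le C_j\int(1+u)^{j+2}|\nabla\phi|^2+C_j\phi_+^2,\qquad j\ge0,
\end{equation}
which follows by testing $\Delta u=0$ with $(1+u)^{j+1}\phi^2$.

Fix $\delta\in(0,1)$. For now, constants may depend on $\delta$. Define
\[
P=\frac2\gamma\log\big(1+(1-\delta)u\big),\qquad p=\xi P,\qquad b=\frac{(1-\zeta)p}{d-1},\qquad a=\frac{p-kb}{n-1},
\]
and $\tilde g=e^{2a}g_h+e^{2b}g_v$. This is defined on all of $X$, since $a=b$ where $\zeta=0$. As $|P|\le C|u|$, we have $|\nabla b|+|\nu_la|1_{\supp\zeta}\le C\vartheta$. Also $-2\Delta P=\gamma|\nabla P|^2$, so $-2\xi\Delta P-\gamma\xi^2|\nabla P|^2\ge0$. Lemma \ref{split} now gives
\[
e^{2a}\tilde R\ge\Div Y-C\vartheta(\vartheta+|\nabla u|),\qquad|Y|\le C\vartheta .
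\]
Here $Y$ is the sum of $-2P\nabla\xi$ and a combination of the $\nu_l$, so it has no flux at either end. Multiply by $e^{(n-2)a+kb}\phi^2$, integrate by parts, and use \eqref{formsmall} and \eqref{hardy} with $j=0$. In the metric $\tilde g$, the result is
\[
\int\tilde R\phi^2\ge-o(1)\Big(\int|\nabla\phi|^2+\phi_+^2\Big).
\]
The torus of the positive end is unchanged. By \eqref{masschange},
\[
\tilde m=(2-\delta)^2\Big(m-\frac{2-2\delta}{2-\delta}\,c\Big)=O(\delta)+o(1).
\]

Now let $\delta\to0$ slowly along the sequence. Then $\tilde g$ has defect $o(1)$, and Proposition \ref{smallmass} gives $\Phi=(x,\theta)$ and $\psi$. \emph{From now on, norms and volumes refer to $\tilde g$.} The functions $b$ and $1-\xi$ have energy $o(1)$ and vanish near the positive infinity. Multiplying $\psi$ by a further cutoff, we may assume that they tend to zero uniformly on $\supp\psi$.

For each fixed $\eta>0$, on $\supp\psi\cap\{u>-1+\eta\}$ we then have
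\begin{equation}\label{model}
b\to0,\qquad a-\tfrac2{n-2}\log(1+u)\to0,
\end{equation}
uniformly and with gradients converging in $L^2$. On this set \eqref{small} also holds for the connection of $\tilde g$. On all of $X$, the $\tilde g$-energy density of a function lies between $C^{-1}(1+u)^C$ and $C$ times its $g$-energy density, with $C$ independent of $\delta$. Hence \eqref{hardy}, applied to $1-\psi$, and reflection give
\begin{equation}\label{seen}
\int_{\{|u|<1-\eta\}}\big((1-\psi)^2+(1-\psi\circ\iota)^2\big)|\nabla u|^2\to0 .
\end{equation}

\subsection{Identification of the limits}

Choose base points as in Lemma \ref{compact}. Along a subsequence, $u\rightsquigarrow U$ with $|U|\le1$. By \eqref{sobolev} for $(1-u)^\#$, we have $1-U\in L^{2n/(n-2)}(\R^n)$. By \eqref{model}, \eqref{small}, \eqref{band}, and lower semicontinuity,
\begin{equation}\label{limitband}
\int_{\{t_1<U<t_2\}}\frac{|\nabla U|^2}{(1+U)^2}\le(t_2-t_1)(n-2)\omega c_*,\qquad-1\le t_1<t_2\le1 .
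\end{equation}
If several sequences of base points diverge from one another, then \eqref{limitband} holds for the sum over the corresponding limits.

\begin{prop}\label{liouville}
Either $U\equiv1$, or there are $x_0\in\R^n$, $\lambda>0$, and $\lambda'\ge0$ with
\[
\Big(\frac{1+U}{1-U}\Big)^{\frac2{n-2}}=\frac{|x-x_0|^2+\lambda'}{\lambda^2}.
\]
\end{prop}

\begin{proof}
Let $\varphi\ge0$ be in $C_c^\infty(\R^n)$, and let $h\ge0$ be nondecreasing and vanish near $-1$. Test $\Delta_gu=0$ with $h(u)\psi^2\,\varphi\circ x$ and pass to the limit. This gives $\int h(U)(1+U)^{-2}\nabla U\cdot\nabla\varphi\le0$. So the truncations from above of $(1+U)^{-1}$ are superharmonic. Assume $U\not\equiv1$. Then $U$ is bounded away from $1$ on compact sets.

Next we show that the $\nu_l$ become tangent to the fibers of $x$. Fix $l$ and $a\le n$, and put $f=\nu_l(x^a)$. Let $h\ge0$ be a cutoff supported in $\{\eta<|u|<1-\eta\}$, and let $\chi$ be a cutoff on $\R^n$ equal to $1$ on $B_1$. Integrate the divergence of $x^af\,h(u)\zeta^2\psi^2\chi(x/\rho)\,\nu_l$. The terms containing $\nabla\nu_l$, $\nu_lu$, $\nabla\zeta$, $\nabla\psi$, or $\nabla^2x$ tend to zero. Therefore
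\[
\limsup\int f^2h(u)\zeta^2\psi^2\chi(x/\rho)\le C\,\big|\{U\le1-\eta\}\setminus B_\rho\big| .
\]
The right side tends to $0$ as $\rho\to\infty$. Combining this with \eqref{band}, \eqref{small}, and \eqref{seen}, we see that
\begin{equation}\label{errors}
\psi^2|\nabla u|\Big((1-\psi\circ\iota)+(1-\zeta)+\zeta\sum_l|\nu_l(x)|\Big)\to0
\end{equation}
in $L^1(\{|x|<\rho,\ |u|<1-\eta\})$, for all $\rho$ and $\eta$.

Put $\ell=\frac2{n-2}\log\frac{1-u}{1+u}$. By \eqref{model}, the metric $\iota^*\tilde g$ is obtained from $\tilde g$ by multiplying the horizontal part by $e^{2\ell}$, up to errors that vanish in $C^0\cap H^1$ on $\supp\psi\cap\supp(\psi\circ\iota)\cap\{|u|<1-\eta\}$. The map $\Phi\circ\iota$ is almost an isometry for $\iota^*\tilde g$, with Hessian $o(1)$ in $L^2$. Consider
\[
O_a=(\psi\circ\iota)\,e^{-\ell}\,d(\Phi\circ\iota)(\nabla x^a)\in\R^d,\qquad1\le a\le n .
\]
After multiplication by any cutoff of $u$ supported in $(-1,1)$, these functions satisfy the hypotheses of Lemma \ref{compact}(2). Use the same letters $O_a$ and $\ell$ for the limits, defined on $\{|U|<1\}$. The formula for the connection of a conformal metric, together with \eqref{hessian} and \eqref{errors}, gives
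\begin{equation}\label{frame}
\partial_jO_a=\ell_aO_j-\delta_{aj}\sum_i\ell_iO_i,\qquad(O_a\cdot O_j-\delta_{aj})\nabla\ell=0,
\end{equation}
where $\ell_a=\partial_a\ell$.

Let $a,i,j$ be distinct, which is possible as $n\ge3$. For bounded $H^1$ maps we have the weak identity
\[
\partial_i(\partial_jO_a\cdot O_j)-\partial_j(\partial_iO_a\cdot O_j)=\partial_jO_a\cdot\partial_iO_j-\partial_iO_a\cdot\partial_jO_j .
\]
By \eqref{frame} it reads $\partial_i\ell_a=\ell_a\ell_i$. It may be tested with compactly supported bounded $H^1$ functions that vanish where $U$ is near $-1$.

Let $S=e^{-\ell}$, which lies in $H^1_{\rm loc}$ by \eqref{limitband}. Test with $S\varphi h(U)$, where $\varphi\in C_c^\infty(\R^n)$ and $h$ rises from $0$ to $1$ on $[-1+\eta,-1+2\eta]$. We find $\int\partial_aS\,\partial_i(\varphi h(U))=0$. The term containing $h'$ is $O(\eta^{2/(n-2)})$, again by \eqref{limitband}. Hence $\partial_a\partial_iS=0$ in distributions on $\R^n$.

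This holds in every orthonormal basis, so $\nabla^2S$ is a multiple of the identity. The multiple is then constant. It is positive, because $S\ge0$ and the sublevel sets of $S$ have finite measure. This proves the proposition.
\end{proof}

\subsection{The area bound}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a small $\eta>0$. We first estimate the volume $\mathcal V$ of the set $\{\psi\ge\frac12,\ 0\le u\le\eta\}$.

Let $\bar h$ be the fiber average of $(1-u)^\#$. By Lemma \ref{compact}(1) and \eqref{sobolev}, up to volume $o(1)$ this set maps injectively into $\{\bar h\ge\frac18\}\times T$. Also $|\{\bar h>\frac1{16}\}|\le C$. Divide $\mathbb T^n$ into unit cubes, and call a cube \emph{heavy} if it meets $\{\bar h>\frac1{16}\}$ in measure at least $\ve$. On any other cube $Q$, the Sobolev inequality gives $|Q\cap\{\bar h\ge\frac18\}|\le C\ve^{2/n}\int_Q|\nabla\bar h|^2$. Choose $\ve$ so that these cubes contribute at most $\eta^2$ to $\mathcal V$.

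The number of heavy cubes is bounded. Along a subsequence they form finitely many clusters of bounded diameter that diverge from one another. Each cluster gives a limit as in Proposition \ref{liouville}. Let $U_j$ be the nonconstant ones, with parameters $\lambda_j$. Since $U_j=1-2(\lambda_j/|x|)^{n-2}+O(|x|^{1-n})$, taking $t_2=1$ and $t_1\to1$ in \eqref{limitband} gives
\begin{equation}\label{sum}
\sum_j\lambda_j^{n-2}\le2c_* .
\end{equation}
The set $\{0\le U_j\le\eta\}$ is where $1\le S\le1+\frac{4\eta}{n-2}+O(\eta^2)$. Its volume is largest when $\lambda'=0$. Hence
\[
\limsup\mathcal V\le\frac{2\omega\eta}{n-2}\sum_j\lambda_j^n+C\eta^2\le\frac{2\omega\eta}{n-2}(2c_*)^{\frac n{n-2}}+C\eta^2 .
\]

Let $h_0$ rise from $0$ to $1$ on $[\frac12,\frac34]$. On the positive half of $\hat X$, set
\[
f=h_0(\psi)\min\{u/\eta,1\}.
\]
It vanishes on $\partial M$ and equals $1$ on most of $\hat X$. By \eqref{hessian} and Lemma \ref{compact}(1), $\int|\nabla h_0(\psi)|\to0$. On $\{0\le u\le\eta\}$ we have $\tilde g=(1+O(\eta))g$. So the Cauchy--Schwarz inequality and \eqref{band} give
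\[
\limsup\int|\nabla f|\le\frac{1+C\eta}\eta\big(\eta(n-2)\omega c_*\big)^{1/2}\limsup\mathcal V^{1/2}\le\omega(2c_*)^{\frac{n-1}{n-2}}+C\sqrt\eta .
\]

By the Sobolev inequality on the flat part of $\hat X$, the function $1-f$ is bounded in $L^{n/(n-1)}$ independently of $\rho_+$. We can therefore cut it off on some dyadic annulus at negligible cost, and regard $f$ as a function on $M$ equal to $1$ near infinity. On $M$ we have $a,b\ge0$, so $g\le\tilde g$. The level sets of $f$ separate $\partial M$ from infinity, and the coarea formula yields
\[
\omega=\lim\frac A{|T|}\le\omega(2c_*)^{\frac{n-1}{n-2}}+C\sqrt\eta .
\]
Letting $\eta\to0$ gives $2c_*\ge1$. Since $m-c\to0$, we conclude that $\mu=\lim2m=2c_*\ge1$.
\end{proof}

\appendix

\section{Scalar curvature computations}\label{appendix}

\begin{proof}[Proof of Lemma \ref{stretch}]
The statements about volume and area are linear algebra. For \eqref{Sbar}, it suffices by continuity to work where $\alpha\ne0$, since the claim is trivial on open sets where $\alpha=0$. Write $\alpha=dt$, $\rho=|\alpha|$, $w=|V|$, and $\nu=V/w$, so that $g=g_t+\rho^{-2}dt^2$. Let $\mathrm{II}$, $H$, and $D$ be the second fundamental form, mean curvature, and gradient of the leaves. Then
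\[
R_g=R_{g_t}-2\rho\Delta_{g_t}\rho^{-1}-2H_\nu-H^2-|\mathrm{II}|^2 .
\]
The quantity $\bar S$ is the scalar curvature of $g_t+v^2dz^2+(\rho v)^{-2}dt^2$. Apply the same formula to this metric. With $j=\kappa w^2=1-v^2$, we obtain
\[
\bar S-R_g=\big[j(2H_\nu+H^2+|\mathrm{II}|^2)+2Hj_\nu+j_{\nu\nu}\big]+\Big[\frac{\langle Dj,D\log\rho\rangle}{v^2}-\frac{|Dj|^2}{2v^4}\Big].
\]
Since $\Div V=0$, we have $w_\nu=-wH$. The first bracket is therefore
\[
\kappa(w^2|\mathrm{II}|^2+w_\nu^2)+V(V\kappa)+w_\nu V\kappa .
\]
Also $\nabla_\nu\nu=D\log\rho=Dw/(w(1-w^2))$, and so
\[
e=w^2|\mathrm{II}|^2+w_\nu^2+\frac{2|Dw|^2}{1-w^2}.
\]
In the second bracket, the terms without $D\kappa$ add up to
\[
\frac{2\kappa|Dw|^2}{1-w^2}\cdot\frac{1-2\kappa w^2+\kappa w^4}{(1-\kappa w^2)^2}\ge\frac{2\kappa|Dw|^2}{1-w^2}.
\]
The term quadratic in $D\kappa$ is at least $-2|\nabla\kappa|^2$. The terms linear in $D\kappa$, together with $w_\nu V\kappa$, equal $\langle B,\nabla\kappa\rangle$, where
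\[
B=\nabla_VV+\kappa v^{-2}\big(|V|^2I-V\otimes V\big)\big(\nabla_VV-v^{-2}\nabla|V|^2\big).
\]
This proves \eqref{Sbar}.

With all operators taken in $\bar g$, the conformal change formula gives
\begin{align*}
(ve^p)^{\frac2{d-1}}R_{g'}&=\bar S+2|\nabla\log v|^2-2\Delta p-\tfrac{d-2}{d-1}|\nabla(\log v+p)|^2\\
&\ge\bar S-2\big(\Delta p+\langle\nabla\log v,\nabla p\rangle\big)-|\nabla p|^2 .
\end{align*}
The expression in parentheses is $\Div_g(\bar g^{-1}dp)$, and $\bar g^{-1}\le g^{-1}$. This proves \eqref{Rprime}.
\end{proof}

\begin{lem}\label{split}
Let $\nu_1,\dots,\nu_k$ be orthonormal, and split $g=g_h+g_v$ as in Section \ref{S:proof}. Let $\tilde g=e^{2a}g_h+e^{2b}g_v$ and $p=(n-1)a+kb$. Put $\mathfrak s=\sum_l(|\nabla\nu_l|+|\nu_la|+|\nu_lb|)$. Then
\[
e^{2a}\tilde R=R-2\Delta p-\gamma|\nabla p|^2-\frac{k(d-1)}{n-1}|\nabla b|^2+\Div Y+E,
\]
where $Y$ is a combination of the $\nu_l$, $|Y|\le C\mathfrak s$, and $|E|\le C\mathfrak s(\mathfrak s+|\nabla a|+|\nabla b|)$. The constant depends on a bound for $|a|+|b|$. Both $Y$ and $E$ vanish on open sets where $a=b$.
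\end{lem}

\begin{proof}
With $\Gamma$ the difference of the two connections,
\[
\tilde R=\tilde g^{ij}\big(\Ric_{ij}+\nabla_h\Gamma^h_{ij}-\nabla_i\Gamma^h_{hj}\big)+\Gamma*\Gamma .
\]
Let $\Pi=\sum\nu_l\otimes\nu_l$ and $\lambda=e^{2a-2b}-1$, so that $e^{2a}\tilde g^{-1}=g^{-1}+\lambda\Pi$. Use the identities
\begin{gather*}
\Ric(\nu,\nu)=\Div(\nabla_\nu\nu-\nu\Div\nu)+(\Div\nu)^2-\tr(\nabla\nu\circ\nabla\nu),\\
\Gamma^h_{hj}=\partial_j(p+a),\qquad\tilde g^{ij}\Gamma^h_{ij}=-\nabla_i\tilde g^{ih}-\tilde g^{ih}\partial_i(p+a).
\end{gather*}
They give $e^{2a}\tilde R=R-2\Delta p+\Div Y+Q$, where
\[
Y=-\Pi(2\lambda\nabla p+\nabla\lambda)-2\lambda\sum_l(\Div\nu_l)\nu_l ,
\]
and $Q$ is a universal quadratic form in $(\nabla a,\nabla b,\nabla\nu_l)$ with coefficients depending on $a$ and $b$. The value of $Q$ when $\mathfrak s=0$ can be computed on a product, with $a$ and $b$ functions on the base. There the warped product formula gives
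\begin{align*}
-Q&=(n-1)(n-2)|\nabla a|^2+2k(n-2)\langle\nabla a,\nabla b\rangle+k(k+1)|\nabla b|^2\\
&=\gamma|\nabla p|^2+\frac{k(d-1)}{n-1}|\nabla b|^2 .
\end{align*}
This proves the formula. Where $a=b$, it agrees with the conformal change formula with $Y=E=0$.
\end{proof}

\end{document}
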